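\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short derandomization of the Lov\'asz Local Lemma\\ by depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Lov\'asz Local Lemma \cite{EL75}, a $k$-CNF with at most $2^k/(ek)$ occurrences per
variable is satisfiable \cite{KST93}. Moser showed that a satisfying assignment can be found
deterministically in polynomial time if the bound is lowered to $2^{k/2}/(36k)$ \cite{Mos08}.
Later work raised this bound and made the running time polynomial for unbounded $k$, by means of
composite witnesses \cite{Mos09}, partial witness trees \cite{CGH13} and witness DAGs \cite{Har22}.
We give a short, self-contained proof of Moser's theorem, for unbounded $k$, in which a plain
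depth-first search takes the place of these structures. The search goes backwards through the
history of a resampling, and its tree is read in post-order. A witness that is too large can then
be shortened by cutting off its end.
\end{abstract}

\section{Introduction}

A \emph{literal} is a boolean variable or its negation. A \emph{clause} is a finite set of
literals whose variables are distinct, and a \emph{CNF} is a finite set of clauses. In a
\emph{$k$-CNF} all clauses have $k$ literals. A variable \emph{occurs} in a clause that contains
it or its negation. A truth assignment \emph{satisfies} a clause if it makes one of its literals
true and \emph{dissatisfies} it otherwise. It satisfies a CNF if it satisfies every clause.
Logarithms are binary.

Kratochv\'il, Savick\'y and Tuza \cite{KST93} deduced from the Local Lemma \cite{EL75} that
$2^k/(ek)$ occurrences per variable are too few to make a $k$-CNF unsatisfiable. Algorithms that
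find a solution under stronger hypotheses were given by Beck \cite{Bec91}, Alon \cite{Alo91} and
Srinivasan \cite{Sri08}. Moser \cite{Mos08} reached $2^{k/2}/(36k)$ occurrences, first with a
randomized and then with a deterministic algorithm. The exponent in his running times grows with
$k$, and his proof invokes the Local Lemma itself.

Soon afterwards, Moser \cite{Mos09} and Moser and Tardos \cite{MT10} showed that it is enough to
resample dissatisfied clauses until none is left. They derandomized this process for constant $k$.
Chandrasekaran, Goyal and Haeupler \cite{CGH13} did so for unbounded $k$, and Harris \cite{Har22}
simplified and generalized their result using the witness DAGs of \cite{HH17}. These last two
derandomizations are the simplest we know of; see \cite{MiT26} for a recent account. They share a
plan, which we also follow. The random bits are laid out in a table, a long execution is certified
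by a witness of logarithmic size, and the table is filled in greedily so as to avoid all such
witnesses.

The work lies in the middle step. In \cite{MT10,CGH13}, a tree is grown from the execution by
attaching each clause at the greatest possible depth, and an argument about depths shows that the
tree can be checked against the table level by level. Removing branches spoils this check, so
smaller witnesses have to be rebuilt in a separate range lemma. To make that lemma efficient,
\cite{CGH13} introduces a second kind of tree, whose root is a set of variables. The trees are
then counted by a formula of Knuth or by a branching process. Witness DAGs are easier to check and
to shrink but harder to count, and \cite{Har22} bounds their total weight through Shearer's
criterion and its relatives.

Our contribution is a single kind of witness for which checking, shrinking and counting are all
immediate: a depth-first search tree of the history, read in post-order. It passes the check
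because post-order is a topological order. It is shrunk by taking a prefix, and it is counted by
walking around it. No depth argument, second kind of witness, rebuilding or counting theorem is
needed, and the proof below uses no outside result.

The other ingredients are borrowed. The table and the resampling algorithm come from
\cite{Mos09,MT10}. That a part of the history which is closed under predecessors can be checked on
its own is observed in \cite{HH17,Har22}. Leaving the root unchecked to confine the size to a range
$[u,2u]$, and using the slack in the exponent to keep $u$ small, are ideas of \cite{CGH13}.
Recording a recursion by its calls and returns is familiar from Moser's entropy argument
\cite{For09}, where the recursion runs forwards in time. That argument proves Theorem~\ref{rand}
about as quickly as we do, but gives no deterministic algorithm. The simplification we claim
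concerns Theorem~\ref{det}, which contains Theorem~\ref{rand}.

\section{A randomized solver}

\begin{theorem}[Moser]
\label{rand}
Given a $k$-CNF $\varphi$ with $m$ clauses and at most $2^{k/2}/(36k)$ occurrences of each
variable, a randomized algorithm can compute a satisfying assignment in expected time
$(km)^{O(1)}$.
\end{theorem}

Assume $m\ge 1$. Two clauses are \emph{neighbours} if some variable occurs in both; in particular,
each clause is its own neighbour. Let $\Delta$ be the largest number of neighbours of a clause.
Then
\begin{equation}
\label{degree}
\Delta\le m \qquad\text{and}\qquad 4\Delta\le 2^{k/2}/9 .
\end{equation}
Let $L$ be the least positive integer with $2^{kL/2}\ge m$. Note that $L\le 1+2\log m$.

A \emph{table} provides a sequence of bits $x_0,x_1,x_2,\dots$ for each variable $x$ of $\varphi$.
Algorithm~\ref{solver} uses these bits as the successive values of $x$.

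\begin{algorithm}[ht]
\caption{Table Solver}
\label{solver}
\begin{algorithmic}[1]
\REQUIRE the formula $\varphi$ and a table
\STATE give every variable $x$ the value $x_0$
\WHILE{some clause of $\varphi$ is dissatisfied}
\STATE pick such a clause and \emph{resample} it: move each of its variables on to its next bit
\ENDWHILE
\STATE return the current assignment
\end{algorithmic}
\end{algorithm}

Let $\sigma=(C_1,\dots,C_t)$ be any sequence of clauses of $\varphi$. In each $C_j$, replace every
variable $x$ by $x_r$, where $r$ is the number of indices $h<j$ such that $x$ occurs in $C_h$. Let
$D(\sigma)$ be the union of the resulting clauses. No bit is used twice, so $D(\sigma)$ is a clause
with exactly $kt$ literals over the bits of the table. We call $\sigma$ a \emph{run} if the table
dissatisfies $D(\sigma)$. This says precisely that Algorithm~\ref{solver} could begin by
resampling $C_1,\dots,C_t$ in this order. A prefix of a run is a run.

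A \emph{witness} $T$ is an ordered rooted tree, labelled with clauses of $\varphi$, in which
adjacent vertices carry neighbours. Its \emph{size} $|T|$ is the number of non-root vertices. Its
\emph{word} lists the labels of these vertices in post-order: subtrees from left to right, each
vertex after its descendants. Write $D(T)$ for the clause $D(\sigma)$ of this word $\sigma$, and
say that $T$ \emph{occurs} if its word is a run.

Witnesses arise as follows. Given a run $(C_1,\dots,C_s)$, call step $h$ a \emph{predecessor} of
step $j$ if $h<j$ and $C_h$ is a neighbour of $C_j$. Start a depth-first search at step $i$, moving
from steps to their predecessors. Let $T_i$ be the search tree, with children in the order of their
discovery and with step $j$ labelled $C_j$. Then $T_i$ is a witness, and its vertices are all the
steps reachable from $i$.

\begin{lemma}
\label{replay}
For every step $i$ of a run, the witness $T_i$ occurs. If the run has more than $mL$ steps, then
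$|T_i|\ge L$ for some $i$.
\end{lemma}

\begin{proof}
Post-order is the order in which the search finishes the steps. The ancestors of a step $j$ in the
tree are later steps, so none of them is a predecessor of $j$. Hence the search finishes all
predecessors of $j$ before it finishes $j$.

Let $j$ be a non-root vertex of $T_i$ and let $x$ occur in $C_j$. Consider the other steps of the
run in which $x$ occurs. The earlier ones are predecessors of $j$, so they all come before $j$ in
the word of $T_i$. The later ones have $j$ as a predecessor, so none of them comes before $j$ in
that word. Thus the variable $x$ of $C_j$ is replaced by the same bit in the word as in the run.
It follows that $D(T_i)\subseteq D(C_1,\dots,C_s)$, so $T_i$ occurs.

In a run of more than $mL$ steps, some clause appears at least $L+1$ times. Its last appearance
has at least $L$ predecessors.
\end{proof}

\begin{lemma}
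\label{count}
There are at most $m(4\Delta)^t$ witnesses of size $t$, and
$\sum_{T:\,|T|\ge L}2^{-|D(T)|}\le 1/8$.
\end{lemma}

\begin{proof}
Walk around the tree, starting at the root. The witness is described by the label of the root
($m$ choices), by whether each of the $2t$ moves goes down or up (at most $4^t$ choices), and by
the neighbour that each of the $t$ downward moves leads to (at most $\Delta^t$ choices). By
\eqref{degree} and the choice of $L$, the sum is therefore at most
\[
\sum_{t\ge L} m\,(4\Delta)^t\,2^{-kt}
\;\le\;\sum_{t\ge L} m\,2^{-kt/2}\,9^{-t}
\;\le\;\sum_{t\ge 1}9^{-t}\;=\;\frac18 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rand}]
Execute Algorithm~\ref{solver} on a uniformly random table, drawing the bits as they are needed.
If it makes more than $mL$ resamplings, start over with a new table. By Lemma~\ref{replay}, an
attempt fails only if a witness of size at least $L$ occurs. A witness $T$ occurs with probability
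$2^{-|D(T)|}$, so by Lemma~\ref{count} each attempt succeeds with probability at least $7/8$.
\end{proof}

\section{A deterministic solver}

We now compute a suitable table instead of drawing one.

\begin{theorem}[Moser, for fixed $k$]
\label{det}
Given a $k$-CNF $\varphi$ with $m$ clauses and at most $2^{k/2}/(36k)$ occurrences of each
variable, a deterministic algorithm can compute a satisfying assignment in time $(km)^{O(1)}$,
where the exponent does not depend on $k$.
\end{theorem}

The first tool is the greedy argument of Erd\H{o}s and Selfridge \cite{ES73}. Call
$\sum_{D\in\psi}2^{-|D|}$ the \emph{weight} of a CNF $\psi$.

\begin{lemma}
\label{greedy}
A CNF of weight less than $1$ has a satisfying assignment that can be computed in polynomial time.
\end{lemma}

\begin{proof}
Setting a variable deletes the clauses it satisfies and shortens the other clauses in which it
occurs. A clause containing the variable or its negation thus contributes nothing under one value
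and twice as much as before under the other. So one of the two values does not increase the
weight. Set the variables one at a time in this way. A clause surviving to the end would be empty
and would have weight $1$, so none survives.
\end{proof}

The second tool is that only witnesses of size less than $2L$ have to be avoided.

\begin{lemma}
\label{prefix}
If some run has more than $mL$ steps, then a witness $T$ with $L\le|T|<2L$ occurs.
\end{lemma}

\begin{proof}
Let $i$ be the first step with $|T_i|\ge L$. By Lemma~\ref{replay}, such a step exists and $T_i$
occurs. Let $j$ be a child of the root of $T_i$. Every vertex of the subtree at $j$ is reachable
from $j$ and hence belongs to $T_j$. Since $j<i$, we have $|T_j|<L$, so this subtree has at most
$L$ vertices.

Form $T$ by keeping the root of $T_i$ and its subtrees from left to right, stopping as soon as the
size reaches $L$. Then $L\le|T|<2L$. The word of $T$ is a prefix of the word of $T_i$, so it is a
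run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Build the CNF
\[
\psi:=\{\,D(T)\;:\;T\text{ is a witness with }L\le|T|<2L\,\}.
\]
By Lemma~\ref{count} its weight is at most $1/8$. Satisfy it by Lemma~\ref{greedy}, and set all
bits of the table that do not occur in $\psi$ to $0$. Now no witness $T$ with $L\le|T|<2L$ occurs.
By Lemma~\ref{prefix}, Algorithm~\ref{solver} stops on this table after at most $mL$ resamplings,
and it then returns a satisfying assignment of $\varphi$.

It remains to bound the cost of listing $\psi$, which we do by going through the descriptions in
the proof of Lemma~\ref{count}. We have $4\Delta\le 4m$ and $(4\Delta)^2\le 2^k$ by
\eqref{degree}, and $2^{k(L-1)}\le m^2$ by the minimality of $L$. So the number of descriptions is
at most
\[
\sum_{t<2L}m(4\Delta)^t\;\le\;2m\,(4\Delta)^{2L-1}\;\le\;2m\cdot 4m\cdot 2^{k(L-1)}\;\le\;8m^4 .
\]
Each yields at most one clause, with fewer than $2kL$ literals. Hence the whole computation takes
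time $(km)^{O(1)}$.
\end{proof}

\section{Conclusion}

Both theorems of \cite{Mos08} follow from reading a depth-first search of the history in
post-order, and the running times are polynomial for all $k$ at once.

The exponent $1/2$ entered only through \eqref{degree} and the choice of $L$. Suppose instead that
$\Delta\le 2^{(1-\varepsilon)k}/12$ for a fixed $0<\varepsilon<1$, and let $L$ be the least
positive integer with $2^{\varepsilon kL}\ge m$. The same calculations show that $\psi$ has weight
at most $\sum_{t\ge1}3^{-t}=1/2$ and at most $8m^{2+2/\varepsilon}$ clauses. Up to the constant
$12$, the proof thus covers the whole range of $k$-CNFs treated in \cite{CGH13}.

Like the earlier derandomizations, it needs this slack in the exponent when $k$ is unbounded. With
only a constant factor of slack, $L$ would be of order $\log m$, and our bound on the number of
clauses of $\psi$ would grow to $m^{O(k)}$.

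\end{document}
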